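# Trap-Free Quantum Sparse Coding and Decoding Based on Minimal Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum sparse coding compresses states of $N$ optical modes into $d$ modes with a trained network of two-mode gates. Its success has so far rested on simulations. We determine when the loss of such a network has non-optimal local minima. For almost every real or complex data set there are none, as soon as the network can select every $d$-dimensional subspace. This already holds for the smallest such network, which has $d(N-d)$ gates, so no overparameterization is needed. Worst-case data behave differently. A layered complex network is free of gate-level traps for every data set if and only if it has at least $d(N-d)$ layers. With one layer fewer, a trap can lose almost $1/d$ of the fidelity. We also show that the natural gradient flow of the smallest complex network reaches the optimum exponentially fast from almost every start, whenever the data have a spectral gap.

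## Introduction

A quantum autoencoder learns a unitary that moves a family of states into a small subspace [1]. Ji, Liu, Huang, Chen and Wu [2] proposed an optical version, Quantum Sparse Coding and Decoding (QSCD), built from the two-mode gates of a multiport interferometer [3]. Their simulations reached 98.77% similarity for images and 97.68% fidelity for complex states. The best possible fidelity is a sum of eigenvalues of the average input state [4,5], but knowing this limit does not show that training reaches it. A recent study of qubit autoencoders finds trained circuits that stay below it [6].

One obstacle is that parameterized circuits can have many poor local minima [7]. The usual remedy is overparameterization [8,9], which also helps optical meshes numerically [10]. The convergence theorem of Wiedmann et al. [11] assumes that the parameterization is locally surjective everywhere, and they show that standard circuit families can violate this. For matrix product states, Zhang et al. [12] prove a gauge invariance of the distribution of local minima and deduce benign landscapes under further conditions. Self-configuring optics finds principal modes by a different route, optimizing special layers one after another [13]. These results do not classify the local minima of a jointly trained mesh, whose Jacobian can lose rank when gates are fully transmitting or fully reflecting.

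Here we analyze those singular settings and obtain two exact thresholds, one for almost all data and one for all data. The first is in the spirit of generic-cost theorems for low-rank factorization [14]. The second uses the known link between open parameterizations and local minima [15], together with the Bott–Samelson description of chains of flags [16,17]. The new ingredients are an argument that excludes singular local minima for generic data and a sharp bound on fibre dimensions.

## Results

**Preliminary.** Let $\mathbb K=\mathbb R$ for images and $\mathbb K=\mathbb C$ for general states. Fix $1\le d<N$ and put
$$D=d(N-d),\qquad E_j=\operatorname{span}(e_1,\dots,e_j)\subset\mathbb K^N .$$
A data set consists of unit vectors $\psi_1,\dots,\psi_M$. Write $X=(\psi_1,\dots,\psi_M)/\sqrt M$ and $\rho=XX^\dagger$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$.

A gate on *bond* $i$ acts on modes $i,i+1$ as in [2]:
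$$U(\theta,\alpha)=\begin{pmatrix}e^{\mathrm i\alpha}\cos\theta&-\sin\theta\\ e^{\mathrm i\alpha}\sin\theta&\cos\theta\end{pmatrix}.$$
In the real case $\alpha=0$. The angles are unconstrained, as in the update rule of [2], and a *setting* $\omega$ lists all of them. The coding network is $T_E=U_1U_2\cdots U_n$. Gate $k$ lies on bond $i_k$, and gates are numbered from the output.

Keeping the first $d$ output modes selects the subspace $W=T_E^\dagger E_d$, a point of the Grassmannian $\mathrm{Gr}$. The mirror decoder $T_E^\dagger$ returns $P_W\psi_m/\|P_W\psi_m\|$, where $P_W$ is the orthogonal projector. Its mean fidelity is
$$F(W,X)=\|P_WX\|^2=\operatorname{Tr}\rho P_W=1-L_{\rm inv},\tag{1}$$
where $L_{\rm inv}$ is the loss of [2] averaged over the data. Local minima of the loss are thus local maxima of $F$.

By Ky Fan's principle [4], the maximum of $F$ over $\mathrm{Gr}$ is
$$F^*=\lambda_1+\dots+\lambda_d .$$
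Any other unitary decoder $T_D$ has its outputs in $T_DE_d$, so its mean fidelity is also at most $F^*$. Training a separate decoder therefore cannot raise the optimum.

To describe which networks are large enough, mark modes $1,\dots,d$. Call bond $i$ *active* if mode $i$ is marked and mode $i+1$ is not. For $k=1,\dots,n$, move the mark across bond $i_k$ if that bond is active. The network is *complete* if the marks finish on the last $d$ modes.

Completeness takes $D$ moves, so it requires $n\ge D$. Equality holds for the *minimal network*, known from Slater determinant preparation [18], whose bonds are
$$(d,\dots,N-1),\ (d-1,\dots,N-2),\ \dots,\ (1,\dots,N-d).$$

A *layered network* repeats $l$ times one fixed ordering of the $N-1$ bonds. This includes the Order and Cross types of [2]. In the Cross type, which alternates odd and even bonds, the last move occurs in half-layer $N-1$ or $N$. For even $N$ it is therefore complete exactly when $l\ge N/2$.

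**Reconstruction of Images and Generic Quantum States.** Below, "almost every" refers to the uniform measure on $M$-tuples of unit vectors.

**Theorem 1.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $M\ge1$. If the network is complete, then for almost every data set, every local minimum of $L_{\rm inv}$ in the angles has fidelity $F^*$. If the network is not complete and $M\ge d$, then for almost every data set no setting has fidelity $F^*$.*

The theorem covers singular settings and non-strict minima. It applies with probability one to data with a probability density, such as $N$-pixel images with arbitrarily weak continuous noise. It also gives a training guarantee.

**Corollary.** *Take a complete network and data outside the exceptional null set of Theorem 1. Fix any $\delta>0$. Run any optimizer that never increases the loss. After each step, propose a uniformly random change of the angles of norm at most $\delta$, and accept it if it lowers the loss. From every initial setting, the fidelity converges to $F^*$ almost surely.*

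For the complex example of [2], with $N=8$ and $d=4$, the minimal network has 32 angles, whereas 308 were trained there. For 25-pixel images with $d=4$ it has 84 angles, compared with 1080.

**Sparse Coding and Decoding for Arbitrary Complex Quantum States.** Structured data can lie in the exceptional set. To treat all data, we separate features of the circuit from features of its coordinates.

A setting with $F<F^*$ is a *trap* if $F$ cannot be increased by replacing all gates simultaneously with sufficiently close two-mode unitaries. Such replacements need no extra hardware, because surplus phases can be moved to the output, where they do not affect $W$. Every trap is a local minimum of the loss in the angles. The two notions can differ only when some $\sin2\theta_k=0$, where the angles are polar coordinates at a pole.

**Theorem 2.** *Consider a complex layered network with $l$ layers.*

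*(a) If $l\ge D$, there is no trap for any data set.*

*(b) If $l<D$, then for each $0<\varepsilon<1$ there is a data set of $d+1$ states and a trap with*
$$F=1-\frac1{d(1+\varepsilon)},\qquad F^*=1-\frac{\varepsilon}{d(1+\varepsilon)} .\tag{2}$$

*(c) Local minima in the angles with the values (2) exist for real networks whenever $l<D$, and for complex networks whenever $l\le2D-2$.*

For a Cross network with $d=N/2$, generic data thus need $N/2$ layers, while arbitrary data need exactly $N^2/4$. The ten coding layers in the complex example of [2] lie between the two thresholds, 4 and 16.

Exceptional data can also be handled by changing the optimizer. Let $G_{ab}=\operatorname{Tr}(\partial_aP_W\,\partial_bP_W)$. Up to a constant this is the quantum Fisher metric of the state $P_W/d$, and it defines a natural gradient [19].

**Theorem 3.** *Take the complex minimal network and any data set with $\gamma=\lambda_d-\lambda_{d+1}>0$. For almost every initial setting, the flow $\dot\omega=G^{-1}\nabla F$ exists for all $t\ge0$ and satisfies $F^*-F(t)\le Ce^{-2\gamma t}$, where $C$ depends on the initial setting and the data.*

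## Discussion

For typical data, a QSCD network loses all its spurious minima at the moment it becomes expressive enough. For worst-case data, the decisive resource is the number of gates joining the retained modes to the discarded ones. A layer has only one such gate, and $D$ of them are needed.

Theorem 1 also applies to free fermions. The quantity $\operatorname{Tr}HP_W$ is the energy of a Slater determinant, and every Hermitian $H$ has the form $c\,\mathbb 1-\rho$ up to scale. Hence the minimal circuit of [18] has no spurious local minima for almost every number-conserving quadratic Hamiltonian, without the local surjectivity assumed in [11].

Several questions remain open. The threshold in Theorem 2(a,b) is exact for gate-level traps of complex networks, but we do not prove upper bounds matching part (c). The corollary gives no convergence rate, and Theorem 3 concerns continuous time. We assume ideal gates and exact loss values, and we do not analyze the landscape of a separately trained decoder.

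## Methods

We use three standard tools.

- A semialgebraic set either has interior or lies in the zero set of a nonzero polynomial. A smooth semialgebraic function on a semialgebraic manifold has finitely many critical values. A semialgebraic family of finite subsets of $\mathbb R$ is, locally outside a null set, given by continuous functions $\sigma_1<\dots<\sigma_r$ [20].
- A holomorphic map from an $n$-dimensional to a $D$-dimensional complex manifold is open if all its fibres have dimension at most $n-D$. This is Remmert's open mapping theorem [21].
- Every nonzero matrix $X$ can be written as $cYQ$, with $c>0$, $Q$ unitary (orthogonal if $X$ is real), and $Y$ having unit columns. This follows from the Schur–Horn theorem [22] applied to $X^\dagger X$.

**Quantum Gate Design.** Moving all phase shifters to the output gives $W=g_n\cdots g_1E_d$, where
$$g_k=\begin{pmatrix}\cos\theta_k&e^{-\mathrm i\varphi_k}\sin\theta_k\\-e^{\mathrm i\varphi_k}\sin\theta_k&\cos\theta_k\end{pmatrix}$$
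acts on bond $i_k$. Here $\varphi_k$ equals $\alpha_k$ plus an integer combination of the $\alpha_j$ with $j>k$. This change of coordinates is invertible, and we use $(\theta,\varphi)$ from now on. Put
$$W_k=g_k\cdots g_1E_d,\qquad V_k=g_n\cdots g_{k+1}.$$

For any pair $(W,X)$, define
$$A=P_WX,\qquad B=X-A,\qquad \xi=AB^\dagger .$$
For every matrix $Y$,
$$\frac{d}{dt}F\big((1+tY)W,X\big)\Big|_{t=0}=2\operatorname{Re}\operatorname{Tr}(Y\xi).\tag{3}$$

A local maximum of $F$ on $\mathrm{Gr}$ is global. Indeed, (3) gives $\xi=0$, so $W$ is invariant under $\rho$. If $W$ were not optimal, rotating an eigenvector in $W$ towards an eigenvector in $W^\perp$ with a larger eigenvalue would increase $F$.

Call $(W,X)$ *stationary* if $\xi$ is strictly upper triangular. By (3), this means that $W$ is critical for $F$ on its orbit under invertible upper triangular matrices. These orbits are the finitely many Schubert cells.

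**Lemma 1.** *At every local maximum of $F$ in the angles, $(W,X)$ is stationary.*

*Proof.* Put $\xi_k=V_k^\dagger\xi V_k$, so that $\xi_k=g_k\xi_{k-1}g_k^\dagger$ and $\xi_n=\xi$. The matrix $\xi_0$ kills $E_d$ and has range in $E_d$, so it is strictly upper triangular.

Assume that $\xi_{k-1}$ is strictly upper triangular, and let $x$ be its $(i_k,i_k+1)$ entry. If $x=0$, then $\xi_k$ is strictly upper triangular too. It therefore suffices to prove $x=0$. From (3),
$$\partial_{\theta_k}F=-2\operatorname{Re}(e^{\mathrm i\varphi_k}x),\qquad \partial_{\varphi_k}F=\sin2\theta_k\,\operatorname{Im}(e^{\mathrm i\varphi_k}x).\tag{4}$$
This gives $x=0$ in the real case, and in the complex case when $\sin2\theta_k\ne0$.

In the remaining cases, $\varphi_k$ is *idle*: it can be shifted by $\delta$ without changing $W$.

- If $\sin\theta_k=0$, the shift does not change $g_k$, and it multiplies $e^{\mathrm i\varphi_k}x$ by $e^{\mathrm i\delta}$.
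- If $\cos\theta_k=0$, the shift replaces $g_k$ by $g_k\Lambda$, where $\Lambda=\operatorname{diag}(e^{\mathrm i\delta},e^{-\mathrm i\delta})$ on the bond. Replace also each $g_j$ with $j<k$ by $\Lambda^{-1}g_j\Lambda$, which only shifts $\varphi_j$. Then $W$ is unchanged, $\xi_{k-1}$ becomes $\Lambda^{-1}\xi_{k-1}\Lambda$, and $e^{\mathrm i\varphi_k}x$ is multiplied by $e^{-\mathrm i\delta}$.

For small $\delta$ the new setting is still a local maximum. The first equation in (4) then vanishes for an interval of phases, so $x=0$. ∎

**Mode Profiles.** The *profile* of $W$ is $h_i(W)=\dim(W\cap E_i)$, for $0\le i\le N$. It increases by one at each element of a $d$-element set $I(W)$, which we regard as the marked modes. We identify sets with their profiles. The initial profile is $\min(i,d)$, and the lowest possible profile is $\tau_i=\max(0,i-N+d)$.

A gate on bond $i$ can change only $h_i$. The least possible value of this entry is
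$$h_i^-=\max(h_{i-1},\,h_{i+1}-1).$$
The only other possible value is $h_i^-+1$. It requires $h_{i+1}=h_{i-1}+1$, and it occurs exactly when the bond is active. Write $I^+$ for the set obtained from $I$ by replacing $h_i$ with $h_i^-$. This is the move in the definition of completeness.

Write $J\preceq I$ if $h(J)\ge h(I)$ entrywise. The map $I\mapsto I^+$ preserves this order. A vector of $\bigwedge^d\mathbb K^N$ has *leading set* $I$ if its $e_I$ coefficient is nonzero and it is supported on sets $J\preceq I$. By echelon form, the Plücker vector of $W$ has leading set $I(W)$.

A gate maps a vector with leading set $I$ to a vector supported on sets $J\preceq I^+$. The new $e_{I^+}$ coefficient is nonzero for all but finitely many $\theta$ modulo $2\pi$. Indeed, if $I$ contains both modes of the bond or neither, this coefficient is unchanged. Otherwise it is $a\cos\theta+b\sin\theta$ with $(a,b)\ne(0,0)$, and $a=0$ if the bond is active.

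**Lemma 2.** *Let the network be complete, let $W^\circ=W(\omega^\circ)$, and let $0\le j<N$. Put*
$$O=\{W:\ h_i(W)=h_i(W^\circ)\text{ for all }i\ge j\}.$$
*If $O$ is not open in $\mathrm{Gr}$, then arbitrarily near $\omega^\circ$ there is a setting with $W\in O$ at which some $\partial W/\partial\theta_k$ is not tangent to $O$.*

*Proof.* Let $\mathcal I$ be the family of sets $J$ with $h_i(J)\ge h_i(W^\circ)$ for all $i\ge j$, and let $\mathcal V=\operatorname{span}\{e_J:J\in\mathcal I\}$. The functions $h_i$ are upper semicontinuous. So a subspace near $W^\circ$ lies in $O$ exactly when its Plücker vector lies in $\mathcal V$. Since $O$ is not open, $\tau\notin\mathcal I$.

Let $I_k=I(W_k^\circ)$. Let $J_k$ be the result of applying to $I_k$ the moves $I\mapsto I^+$ of gates $k+1,\dots,n$. Completeness gives $J_0=\tau\notin\mathcal I$, while $J_n\in\mathcal I$. Choose $k$ with $J_{k-1}\notin\mathcal I$ and $J_k\in\mathcal I$.

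Then $I_k\ne I_{k-1}^+$, where the move is on bond $i_k$. Hence that bond is active in $I_k$, and $I_k^+=I_{k-1}^+$. Let $w$ be the Plücker vector of $W_k^\circ$. Its derivative $\partial w/\partial\theta_k$ has leading set $I_k^+$, with coefficient $-e^{\mathrm i\varphi_k}w_{I_k}\ne0$.

Now perturb $\theta_{k+1},\dots,\theta_n$ in turn by arbitrarily small amounts, avoiding the exceptional values for this derivative. The final Plücker vector is supported on sets $J\preceq J_k$, so it lies in $\mathcal V$ and $W\in O$. Its derivative has leading set $J_{k-1}$, so it does not lie in $\mathcal V$. ∎

**QSCD Landscape for Generic Data.** We prove Theorem 1, first allowing $X$ to be any $N\times M$ matrix. Call $X$ *bad* if $F$ has a local maximum in the angles with value below $F^*$. Viewing angles as points of circles, the bad set is semialgebraic. Suppose that it has positive measure.

*Step 1: nearby stationary pairs are maximizers.* Each bad $X$ has a closed box $\mathcal U$ of angles, with rational corners, on which
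$$s(X)=\max_{\omega\in\mathcal U}F(W(\omega),X)$$
is attained at an interior point and is below $F^*$. There are countably many boxes, so one box works for a semialgebraic set of positive measure. It therefore works on an open set $\Omega$ of matrices.

Let $\Sigma(X)$ be the set of values $F(W,X)$ at stationary pairs. It is finite, because it consists of critical values on finitely many cells. After shrinking $\Omega$, its elements are distinct continuous functions of $X$. The function $s$ is continuous, and Lemma 1 gives $s(X)\in\Sigma(X)$ on $\Omega$.

Fix $X^\circ\in\Omega$ and an interior maximizer $\omega^\circ$, and put $W^\circ=W(\omega^\circ)$. The elements of $\Sigma(X)$ are uniformly separated near $X^\circ$. Hence
$$F(W,X)=s(X)\quad\text{for every stationary pair near }(W^\circ,X^\circ).\tag{5}$$

*Step 2: transporting stationary pairs.* We have $B^\circ\ne0$, since otherwise $F=\|X^\circ\|^2$ would be optimal. Let $j<N$ be the largest index with $E_j\perp\operatorname{ran}B^\circ$. Let $\mathcal P$ be the group of invertible matrices preserving $E_j,\dots,E_N$. Its orbit through $W^\circ$ is the set $O$ of Lemma 2.

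The matrix $\xi^\circ$ kills $E_j$ and maps $E_i$ into $E_{i-1}$ for $i>j$. Conjugation by $\mathcal P$ preserves these properties. For $b\in\mathcal P$, the pair
$$\big(bW^\circ,\ bA^\circ+(b^\dagger)^{-1}B^\circ\big)\tag{6}$$
has $A=bA^\circ$, $B=(b^\dagger)^{-1}B^\circ$ and $\xi=b\xi^\circ b^{-1}$. It is therefore stationary, with the same index $j$. Every point of $O$ near $W^\circ$ is $bW^\circ$ for some $b$ near the identity.

Take any $\omega$ near $\omega^\circ$ with $W=W(\omega)\in O$, and let $(W,X)$ be a corresponding pair (6). Put $z=B^\dagger e_{j+1}\ne0$. Steps 3 and 4 show that every $\partial W/\partial\theta_k$ at $\omega$ is tangent to $O$.

*Step 3: the range of $A$.* We claim that
$$W\cap E_i=(W\cap E_j)+(\operatorname{ran}A\cap E_i)\qquad(i\ge j).\tag{7}$$
Since $\operatorname{ran}A\subset W$, induction reduces this to showing $W\cap E_i\subset E_{i-1}+\operatorname{ran}A$ for $i>j$.

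If this fails, there is a vector $u\perp E_{i-1}+\operatorname{ran}A$ with $P_Wu\ne0$. For small $t\ne0$, the matrix $b=1+te_{j+1}u^\dagger$ is invertible and upper triangular. It satisfies $bA=A$ and $(b^\dagger)^{-1}=1-t'ue_{j+1}^\dagger$ with $t'\ne0$.

Put $X'=A+(b^\dagger)^{-1}B$. As in (6), the pair $(bW,X')$ is stationary, so (5) gives $s(X')=\|A\|^2$. But $\omega\in\mathcal U$ and $A^\dagger u=0$, so
$$s(X')\ge\|P_WX'\|^2=\|A\|^2+|t'|^2\|P_Wu\|^2\|z\|^2>\|A\|^2 .$$
This contradiction proves (7).

*Step 4: tangency.* Represent $\partial W/\partial\theta_k$ by a matrix $Y$, as in (3). Suppose that $X'$ is near $X$ and $(W,X')$ is stationary. By (5), $\omega$ is an interior maximizer for $X'$. Therefore
$$\operatorname{Re}\operatorname{Tr}(Y\xi')=0.\tag{8}$$

We deduce that $v^\dagger Yy=0$ whenever $i\ge j$, $y\in W\cap E_i$ and $v\perp W+E_i$. By (7) there are two cases to consider. In both, $t$ and $t'$ are small real numbers.

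- Suppose $y=Ap\in E_i$. Take $X'=X+tvp^\dagger$. Then $\xi'=\xi+tyv^\dagger$ is strictly upper triangular.
- Suppose $y\in W\cap E_j$. Take $X'=X+(tv+t'y)z^\dagger$. Then
$$\xi'=\xi+t(Az)v^\dagger+t'y(Bz)^\dagger+tt'\|z\|^2yv^\dagger .$$
Here $Az=\xi e_{j+1}$ and $y$ lie in $E_j$, while $v$ and $Bz$ are orthogonal to $E_j$. So $\xi'$ is again strictly upper triangular.

The coefficient of $t$ in (8) in the first case, and of $tt'$ in the second, gives $\operatorname{Re}v^\dagger Yy=0$. Over $\mathbb C$, replacing $v$ by $\mathrm iv$ gives the imaginary part.

Choose a basis $f_a\in E_a\setminus E_{a-1}$ with $f_a\in W$ for $a\in I(W)$, and let $f^b$ be the dual basis. The Lie algebra of $\mathcal P$ is defined by the vanishing of the matrix entries $(b,a)$ with $b>\max(a,j)$. Thus $Y$ represents a vector tangent to $O$ exactly when
$$f^b(Yf_a)=0\quad\text{for }a\in I(W),\ b\notin I(W),\ b>\max(a,j).$$
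These are the equations just proved, with $i=\max(a,j)$, $y=f_a$ and $v^\dagger=f^b$.

*Step 5: the contradiction.* By Lemma 2, $O$ must be open. The properties of $\xi^\circ$ in Step 2 give $\operatorname{Tr}(Y\xi^\circ)=0$ on the Lie algebra of $\mathcal P$. So $W^\circ$ is critical on the open set $O$, and $\xi^\circ=0$.

For every unitary $R$ near the identity (orthogonal in the real case), the pair $(RW^\circ,RX^\circ)$ also has $\xi=0$ and is stationary. By (5),
$$F(W^\circ,X^\circ)=F(RW^\circ,RX^\circ)=s(RX^\circ)\ge F(W^\circ,RX^\circ)=F(R^{-1}W^\circ,X^\circ).$$
Thus $W^\circ$ is a local maximum on $\mathrm{Gr}$, and hence a global one. This contradicts $s(X^\circ)<F^*$, so the bad set is null.

*Step 6: normalized data.* Some nonzero real polynomial $q$ vanishes on the bad set. Choose $X_0\ne0$ with $q(X_0)\ne0$, and write $X_0=cY_0Q$ with $Y_0$ having unit columns. Badness is invariant under scaling and under right multiplication by $Q$. So $Y\mapsto q(cYQ)$ vanishes on all bad data sets. It is a nonzero analytic function on a connected product of spheres, so its zero set is null.

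Finally, suppose that the network is not complete. Since $I\mapsto I^+$ preserves order, no reachable $W$ has profile $\tau$. The reachable subspaces therefore lie in a null subset of $\mathrm{Gr}$. For $M\ge d$, uniformly random data have $\lambda_d>\lambda_{d+1}$ almost surely. The optimal subspace is then unique and, by symmetry, uniformly distributed. It is almost surely unreachable. ∎

**QSCD Landscape for Arbitrary Data.** We now prove Theorem 2(a). A *history* is a sequence of profiles $h^{(0)},\dots,h^{(n)}$ with $h^{(0)}_i=\min(i,d)$, in which step $k$ changes at most entry $i_k$. Step $k$ is a *hit* if its bond is active before the step. It is *high* if its bond is active after the step.

**Lemma 3.** *Every history of a layered network has at least $\min(l,D)$ hits.*

*Proof.* Put $\beta_k=\sum_i(h_i^{(0)}-h_i^{(k)})$. This counts the pairs consisting of an unmarked mode and a marked mode to its right, and it equals $D$ exactly at $\tau$. Let $c_k$ count the high steps up to step $k$. A step changes $h_i$ from $h_i^-+[\text{hit}]$ to $h_i^-+[\text{high}]$. The number of hits up to step $k$ is therefore $\beta_k+c_k$.

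Assume that there are fewer than $D$ hits. We must show $\beta_n+c_n\ge l$.

Call an entry *raised* if $h_i>\tau_i$. The boundary entries $h_0$ and $h_N$ are never raised. We claim that whenever a step writes a raised value, some neighbour attaining the maximum in $h_i^-$ is raised.

If the step is not high, this follows from $\tau_i=\max(\tau_{i-1},\tau_{i+1}-1)$. If it is high, both neighbours attain the maximum. Were neither raised, we would have $\tau_{i+1}=\tau_{i-1}+1$. That forces $i=N-d$, and the profile then equals $\tau$ at every other entry. Hence $\beta_k=D-1$ and $c_k\ge1$, which gives $D$ hits. This proves the claim.

The final profile $h$ is not $\tau$, so it has an active bond $i$, whose entry is raised. Start at the last gate on this bond and walk backwards in time. At each gate, move to a neighbour supplied by the claim, and to the latest earlier gate on that neighbour. Stop on reaching a bond with no earlier gate.

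Suppose the walk makes $r$ moves to the right and $r'$ to the left. It ends on bond $i+r-r'$. Each move to the right contributes $-1$ to the final entry, and each high step visited contributes $+1$. Therefore
$$h_i\le\min(i+r-r',\,d)-r+c_n,$$
which gives
$$i-h_i\ge r'-c_n,\qquad d-h_i\ge r-c_n.\tag{9}$$

Each move stays in its layer or passes to the preceding layer, and the walk descends through all $l$ layers. All layers use the same ordering. So, for each pair of neighbouring bonds, exactly one of the two crossing directions descends. Summing the larger of the two crossing counts over all such pairs gives $\max(r,r')$, because the walk takes place on a line. Hence $l\le\max(r,r')$.

The marked mode $i$ has $i-h_i$ unmarked modes to its left. The unmarked mode $i+1$ has $d-h_i$ marked modes to its right. With (9),
$$\beta_n\ge\max(i-h_i,\,d-h_i)\ge l-c_n .\qquad∎$$

Let $\mathcal X$ be the Bott–Samelson manifold of chains of complete flags $\mathcal G^{(0)},\dots,\mathcal G^{(n)}$ in $\mathbb C^N$ [16]. Here $\mathcal G^{(n)}$ is the standard flag, and $\mathcal G^{(k-1)}$ and $\mathcal G^{(k)}$ may differ only in dimension $i_k$. It is a tower of $n$ projective-line bundles, and the map
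$$\pi:\mathcal X\to\mathrm{Gr},\qquad \pi(\mathcal G)=\mathcal G^{(0)}_d,$$
is holomorphic.

Arbitrary gates $g_k\in U(2)$ determine a chain by $\mathcal G^{(k)}_i=V_kE_i$, and $\pi$ sends this chain to $W$. The map $U(2)^n\to\mathcal X$ is a fibre bundle, and hence is open.

Fix $W$. As in the standard decomposition of Bott–Samelson fibres [17], divide $\pi^{-1}(W)$ according to the history
$$h_i^{(k)}=\dim(W\cap\mathcal G_i^{(k)}).$$
Build a chain from $k=n$ downwards. Given $\mathcal G^{(k)}$, the choices of $\mathcal G^{(k-1)}$ form a projective line. If step $k$ is a hit, then only one choice is possible, namely
$$\mathcal G^{(k-1)}_i=\mathcal G^{(k)}_{i-1}+\big(W\cap\mathcal G^{(k)}_{i+1}\big),\qquad i=i_k .$$
The chains with a given history therefore form a constructible set of dimension at most $n$ minus the number of hits.

For $l\ge D$, Lemma 3 bounds the dimension of every fibre by $n-D$. By Remmert's theorem $\pi$ is open, and so is the composite $U(2)^n\to\mathrm{Gr}$. A trap would thus give a local maximum of $F$ on $\mathrm{Gr}$ below $F^*$, which is impossible. ∎

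**Quantum Network Construction.** We prove Theorem 2(b,c). Call the gates on bond $d$ *cut gates*, and set their angles $\theta$ to zero. Every other gate will have $\varphi=0$ and $\theta\in\{0,\pi/2\}$, so it is the identity or a signed swap. Then $W=E_d$.

Label the modes and let the swaps carry the labels. The $q$-th cut gate meets one retained label and one discarded label. We claim that this pair can be chosen among at least
$$\min(q,d)\,\min(q,N-d)\ge\min(q,D)\tag{10}$$
possibilities, whatever pairs were chosen earlier.

Assign to this cut gate the latest earlier gate on bond $d-1$, then the latest gate before that on bond $d-2$, and so on. Each step goes back at most one layer, so this staircase has at least $\min(q,d)-1$ gates. Gates on neighbouring bonds alternate. Hence different values of $q$ give disjoint staircases. Commuting gates on non-neighbouring bonds places each staircase between its cut gate and the previous one. Swaps along a final segment of the staircase bring any of the labels on the last $\min(q,d)$ retained modes to mode $d$. The discarded side is symmetric, which proves (10).

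For $l<D$, choose distinct pairs $(a_q,b_q)$ for all cut gates. Name each label by the mode it occupies after gate $n$, so that $a_q\le d<b_q$. Some pair $(a_*,b_*)$ is unused. Let $\rho$ be diagonal, with
$$d(1+\varepsilon)\,\rho_{aa}=\begin{cases}1+\varepsilon,&a\le d,\ a\ne a_*,\\ \varepsilon,&a=a_*,\\ 1,&a=b_*,\\0,&\text{otherwise.}\end{cases}$$
By the Schur–Horn factorization, $\rho$ is the uniform average of $d+1$ real pure states. It has the values (2). Moreover, $\rho_{bb}<\rho_{aa}$ for every pair $a\le d<b$ except $(a_*,b_*)$.

Write a subspace near $E_d$ as the graph of a map $Z:E_d\to E_d^\perp$. Then
$$F=F(E_d)+\sum_{a\le d<b}(\rho_{bb}-\rho_{aa})|Z_{ba}|^2+O(\|Z\|^3).\tag{11}$$
Near our setting, use coordinates $(z,y)$ on $U(2)^n$. Here $z_q$ is the lower off-diagonal entry of the $q$-th cut gate, and $y$ collects all other coordinates. We have $Z(0,y)=0$ for every $y$. At the chosen value $y^\circ$,
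$$Z=\sum_q\pm z_q\,e_{b_q}e_{a_q}^\dagger+O(\|z\|^2).\tag{12}$$

Consequently $F=F(E_d)+Q_y(z)+O(\|z\|^3)$, uniformly near $y^\circ$, where the quadratic form $Q_y$ depends continuously on $y$. The pairs are distinct and avoid $(a_*,b_*)$, so $Q_{y^\circ}$ is negative definite. The same holds for nearby $y$, and the setting is a trap. All its gates are real, so this also proves the real case of (c), and the complex case for $l<D$.

For $D\le l\le2D-2$, choose distinct pairs for the first $D-1$ cut gates, with $\varphi=0$. By (10), each later cut gate can meet any pair. Let these gates repeat the earlier pairs, each at most once, with $\varphi=\pi/2$. In angle coordinates, the two gates meeting a pair supply the real and imaginary parts of its entry in (12). Thus (12) is injective to first order in the real cut angles, and it still avoids $(a_*,b_*)$. The same argument gives a local maximum of $F$ in the angles. ∎

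**Quantum Natural Gradient Descent Algorithm.** We prove Theorem 3 by lifting Oja's subspace flow [23] to the angles.

Suppose first that all $\sin2\theta_k\ne0$. Every gate of the minimal network then meets an active bond and moves its mark, so $W$ lies in the open Schubert cell. Let a covector $\xi=P_W\xi(1-P_W)$ annihilate all angle derivatives. The computation (4) shows that $\xi$ is strictly upper triangular. It therefore annihilates the tangent space of the open cell, so $\xi=0$. There are $2D$ angles, so $\omega\mapsto W$ is a local diffeomorphism at such settings.

Let $K\subset\mathrm{Gr}$ be the image of the remaining settings. At each of them some $\theta_k$ is a multiple of $\pi/2$, and the idle phase $\varphi_k$ can be shifted to zero. So $K$ is a finite union of smooth images of tori of dimension $2D-2$. Over $\mathrm{Gr}\setminus K$, the map $\omega\mapsto W$ is a proper local diffeomorphism, and hence a covering.

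For the metric $\operatorname{Tr}(dP)^2$, the gradient flow of $F$ is $\dot P=\xi+\xi^\dagger$. Its solution is $W(t)=e^{t\rho}W(0)$. The initial subspaces whose trajectories meet $K$ lie in smooth images of manifolds of dimension $2D-1$, so they form a null set. Every other trajectory lifts through the covering for all time, and the lift solves $\dot\omega=G^{-1}\nabla F$.

Almost every $W(0)$ is the graph of a map $Z_0:W^*\to(W^*)^\perp$, where $W^*$ is the optimal subspace. Then $W(t)$ is the graph of $Z(t)=e^{t\rho}Z_0e^{-t\rho}$, and
$$F^*-F(t)\le\lambda_1\operatorname{Tr}\big[1-(1+Z^\dagger Z)^{-1}\big]\le\lambda_1\|Z(t)\|^2\le\lambda_1\|Z_0\|^2e^{-2\gamma t}.$$
The excluded subspaces have a null preimage in the angles, because the map is a local diffeomorphism almost everywhere. ∎

It remains to prove the corollary. Fix $\eta>0$. The settings with $F\le F^*-\eta$ form a compact set, which contains no local maximum by Theorem 1. Each of them has a strictly better setting within distance $\delta/2$. By continuity and compactness there are $c,p>0$ such that, anywhere in this set, the random proposal increases $F$ by at least $c$ with probability at least $p$. Since $F$ is bounded and never decreases, the iteration almost surely leaves the set permanently. Letting $\eta\to0$ along a sequence completes the proof. ∎

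## References

1. J. Romero, J. P. Olson and A. Aspuru-Guzik, *Quantum Sci. Technol.* **2**, 045001 (2017).
2. X. Ji, Q. Liu, S. Huang, A. Chen and S. Wu, Quantum sparse coding and decoding based on quantum network, arXiv:2406.06012.
3. W. R. Clements et al., *Optica* **3**, 1460 (2016).
4. K. Fan, *Proc. Natl. Acad. Sci. USA* **35**, 652 (1949).
5. H. Ma et al., *Automatica* **147**, 110659 (2023).
6. Sweta, A. Chougule, Anurag K. S. V. and R. Solium, Revisiting quantum autoencoders: how close do trained circuits get to the compression limit?, arXiv:2612.18274.
7. X. You and X. Wu, Exponentially many local minima in quantum neural networks, arXiv:2110.02479.
8. M. Larocca et al., Theory of overparametrization in quantum neural networks, arXiv:2109.11676.
9. X. You, S. Chakrabarti and X. Wu, A convergence theory for over-parameterized variational quantum eigensolvers, arXiv:2205.12481.
10. S. Pai et al., Matrix optimization on universal unitary photonic devices, arXiv:1808.00458.
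11. M. Wiedmann et al., On the convergence of the variational quantum eigensolver and quantum optimal control, arXiv:2509.05295.
12. H.-K. Zhang et al., Absence of poor local minima in matrix product states, arXiv:2606.09988.
13. C. Roques-Carmes, S. Fan and D. A. B. Miller, Measuring, processing, and generating partially coherent light with self-configuring optics, arXiv:2402.00704.
14. N. Boumal, V. Voroninski and A. S. Bandeira, *Comm. Pure Appl. Math.* **73**, 581 (2020).
15. M. Nouiehed and M. Razaviyayn, arXiv:1803.02968; E. Levin, J. Kileel and N. Boumal, arXiv:2207.03512.
16. P. Magyar, Bott–Samelson varieties and configuration spaces, arXiv:alg-geom/9611019.
17. V. V. Deodhar, *Invent. Math.* **79**, 499 (1985); S. Gaussent, The fibre of the Bott–Samelson resolution, arXiv:math/0103009.
18. I. D. Kivlichan et al., *Phys. Rev. Lett.* **120**, 110501 (2018); Z. Jiang et al., *Phys. Rev. Applied* **9**, 044036 (2018).
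19. J. Stokes, J. Izaac, N. Killoran and G. Carleo, *Quantum* **4**, 269 (2020).
20. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).
21. G. Fischer, *Complex Analytic Geometry* (Springer, 1976).
22. A. Horn, *Amer. J. Math.* **76**, 620 (1954).
23. W.-Y. Yan, U. Helmke and J. B. Moore, Global analysis of Oja's flow for neural networks, *IEEE Trans. Neural Netw.* **5**, 674 (1994).
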